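\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\hW}{\widehat W}
\newcommand{\hC}{\widehat C}
\newcommand{\hD}{\widehat D}
\newcommand{\hq}{\widehat q}
\newcommand{\hf}{\widehat f}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Estimating Shannon Capacity from Samples:\\ Minimax Rates, Estimators and a Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how accurately the Shannon capacity of an unknown channel can be estimated from samples. For a channel with $k$ inputs and $m$ outputs, where $k\le\exp(m^{1/5})$, constant accuracy takes $\Theta(km/\log m)$ samples, fewer than the channel has parameters. At higher accuracy there is a phase transition in the number of inputs. If $k\le m^{1-\gamma}$, the logarithmic saving persists. If $k\ge m^{1+\gamma}$, the optimal error stalls near $1/\log m$, the saving disappears, and the plug-in estimator becomes optimal. We determine the minimax risk up to constants in both regimes. We also find the minimax rate for smooth positive channels with continuous inputs and low-dimensional outputs, which is slower than $N^{-1/2}$ at every level of smoothness.
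\end{abstract}

\section{Introduction}

Shannon capacity is widely used as a summary of how strongly one variable can act on another. It quantifies signaling in cells \cite{CRW11} and leakage in programs \cite{CCG10}. Gao, Kannan, Oh and Viswanath \cite{GKOV16} motivate it axiomatically as a measure of potential causal influence, under the name CMI. In these applications the channel is known only through samples. The estimator of \cite{GKOV16} is shown there to be consistent for discrete inputs, up to a quantization error, while rates of convergence and rich input alphabets are left open. We take up the question behind both problems: how many samples does it take to estimate capacity?

For entropy the answer is known. With $n$ samples on $m$ symbols the plug-in estimator has bias of order $m/n$, and the best estimator reduces this to $m/(n\log m)$ \cite{VV11,JVHW15,WY16}. The same methods apply to mutual information. For capacity, the available results include the asymptotic law of the plug-in estimator \cite{CCG10}, confidence intervals for it \cite{EBW24}, and consistency of neural estimators \cite{TAGP23}. We know of no earlier minimax rate in terms of the alphabet sizes.

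The difficulty is the maximization over input distributions. It ranges over $k-1$ dimensions, and it can fit the noise of any bias correction. This turns out to be a real obstruction. Our \textbf{main contributions} are as follows.
\begin{itemize}
\item \emph{Sample complexity}: We construct estimators that reach constant accuracy with $O(km/\log m)$ samples, and we show that this is optimal. When $k\le m^{1-\gamma}$, we find the sample complexity at every accuracy.

\item \emph{A phase transition}: When $k\ge m^{1+\gamma}$, we show that capacity behaves differently from entropy. As the number of samples per input grows from $m$ to $m\log m$, the minimax error falls only from order $(\log\log m)^2/\log m$ to order $1/\log m$. From then on, no estimator beats the plug-in estimator by more than a constant factor. The lower bound embeds the decoding of a linear code in the choice of the optimal input.

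\item \emph{Continuous alphabets}: For $s$-smooth positive channels with input dimension $d_x$ and output dimension $d_y\le 2s$, the minimax rate from $N$ observations is $(\log N/N)^{s/(2s+d_x)}$.
\end{itemize}

\section{A Minimax Approach}
\label{sec:setting}

A channel $W$ is a $k\times m$ stochastic matrix with rows $W_x=W(\cdot|x)$. An input distribution $P$ gives the output distribution $PW$ and the mutual information $I(P,W)$. The capacity is $C=C(W)=\max_P I(P,W)$, and logarithms are natural. We write $P^*$ for a maximizer and $Q^*=P^*W$. We use two standard facts \cite{CT12,Kem74}. First, $C\le\max_xD(W_x\|Q)$ for every $Q$. Second, $D(W_x\|Q^*)\le C$ for all $x$, with equality $P^*$-almost surely.

For each input $x$ we observe independent samples $Y_{x,1},\dots,Y_{x,n}$ from $W_x$, so there are $kn$ samples in all. The minimax risk is
\[
R(k,m,n)=\inf_{\hC}\ \sup_W\ \E\,|\hC-C(W)| .
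\]
It is nonincreasing in $n$. The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants, and a subscript indicates dependence on a parameter. Our rates involve the quantities
\begin{gather*}
\Phi=\log(k\wedge m)\sqrt{\frac{\log k}{n}},\qquad t=\frac{m\log m}{n},\\
\Psi=\begin{cases} m/n & \text{if } t\le1,\\ \log^2(et)/\log m & \text{if } t>1.\end{cases}
\end{gather*}
Note that $\Psi\lesssim m/n$ in both cases.

\medskip\noindent\textbf{Observational samples.}
Suppose instead that we see $N=kn$ i.i.d.\ pairs $(X_i,Y_i)$, where $P_X(x)\ge\beta/k$ for all $x$. By the Chernoff bound, every input appears at least $\beta n/2$ times, except with probability $ke^{-\beta n/8}$. If $P_X$ is uniform, every input appears at most $2n$ times, except with probability $ke^{-n/3}$. When $n$ exceeds a large constant times $\log k$, these exceptions cost an arbitrarily small multiple of $\Phi$. The rates below therefore carry over to this model, with constants depending on $\beta$.

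\subsection{Real-valued alphabets}

Here $X\in[0,1]^{d_x}$ and $Y\in[0,1]^{d_y}$, and we see $N$ i.i.d.\ pairs. The class $\mathcal F(s,\beta)$ consists of the distributions satisfying two conditions:
\begin{itemize}
\item The density of $X$ lies between $\beta$ and $1/\beta$.
\item The conditional density $f_x(y)=f(y|x)$ is at least $\beta$, and its H\"older norm of order $s$ in $(x,y)$ is at most $1/\beta$.
\end{itemize}
The capacity is the supremum of mutual information over all input distributions on $[0,1]^{d_x}$.

\section{Estimators}
\label{sec:estimators}

\subsection{The plug-in estimator and its bias}

Let $\hW$ be the empirical channel. The plug-in estimator is $C(\hW)$. For any reference distribution $Q$, put
\[
Z_x(Q)=\sum_y\hW(y|x)\log\frac{W(y|x)}{Q(y)} .
\]
Expanding the logarithms gives the identity on which all our estimators rest:
\begin{equation}\label{eq:identity}
I(P,\hW)=\sum_xP(x)Z_x(Q)+\sum_xP(x)D(\hW_x\|W_x)-D(P\hW\|Q).
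\end{equation}
For $Q=PW$, the first term is unbiased for $I(P,W)$. The other two terms can be of order $m/n$, and we estimate them from the data.

Write $d(u,v)=u\log(u/v)-u+v$, so that $D(p\|q)=\sum_yd(p(y),q(y))$. The function $d$ is nonnegative, jointly convex and homogeneous, and hence subadditive. It also satisfies $d(u,v)\le(u-v)^2/v$.

The following lemma is a form of the polynomial approximation method of \cite{JVHW15,WY16}, applied to a digamma estimator of the kind used in \cite{Gra03}.

\begin{lemma}\label{lem:g}
For each integer $L\ge2$ there is a function $g$ on the nonnegative integers such that, for all $j$ and all Poisson variables $M$ with mean $\lambda\ge0$,
\[
|g(j)-j\log j|\lesssim6^L,\qquad |\E g(M)-\lambda\log\lambda|\lesssim1/L .
\]
\end{lemma}

A \emph{probe} is a triple $\pi=(P,F,A)$, consisting of an input distribution $P$, a set of matrix entries $F\subseteq[k]\times[m]$, and a set of outputs $A\subseteq[m]$. Let $W^F$ be $W$ with the entries outside $F$ set to zero, and define $\hW^F$ likewise. Put
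\[
q_\pi=PW^F,\qquad \hq_\pi=P\hW^F,\qquad D(\pi)=\sum_{y\in A}d(\hq_\pi(y),q_\pi(y)).
\]
To estimate $D(\pi)$, draw $x_1,\dots,x_n$ i.i.d.\ from $P$, independently of the data. Let $M_y$ count the indices $i$ with $Y_{x_i,i}=y$ and $(x_i,y)\in F$. We average over the draws and define
\begin{equation}\label{eq:Dhat}
\hD(\pi)=\frac1n\sum_{y\in A}\Big(n\hq_\pi(y)\log\big(n\hq_\pi(y)\big)-\E[g(M_y)\mid\text{data}]\Big).
\end{equation}
We identify $P$ with the probe $(P,[k]\times[m],[m])$. When $P$ is the point mass at $x$, we call this a \emph{row probe} and write $\hD_x$ for \eqref{eq:Dhat}. It estimates $D(\hW_x\|W_x)$.

\subsection{Corrected estimators}

Our estimators have the form
\begin{equation}\label{eq:estimator}
\hC=\max_{P\in\cP}\Big\{I(P,\hW)-\sum_xP(x)\hD_x+\kappa(P)\Big\},
\end{equation}
truncated to $[0,\log m]$. The correction $\kappa(P)$ stands in for the last divergence in \eqref{eq:identity}. It must avoid overestimating that divergence at every $P$, but it needs to be accurate only at one near-optimal $P$.

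\medskip\noindent\textbf{Few inputs.}
For $k\le m^{1-\gamma}$, let $\cP$ consist of the distributions whose entries are multiples of $1/(nm)$. Take $\kappa(P)=\hD(P)$ and $L=\max\{2,\lfloor\gamma\log m/(2\log40)\rfloor\}$.

\medskip\noindent\textbf{Many inputs.}
This estimator is used when $t>1$. Split the samples of each input into two halves. We let $n$ denote the size of each half, which affects only constants. The first half is used only to form the set $F$ of entries whose empirical frequency is below $\tau=m^{-3/4}$. Everything else is computed from the second half.

Let $\Pi_0$ consist of the probes $(P',F,A)$ in which the entries of $P'$ are multiples of $1/T$, with $T=\lceil m^{1/3}\rceil$, and $A$ omits at most $m^{7/8}$ outputs. Put
\[
\Lambda=\log(et),\qquad \theta=e^{-\Lambda},\qquad \Lambda'=\log((n+1)m),
\]
and $L=\max\{2,\lfloor\log m/(16\log40)\rfloor\}$. We let $\cP$ be the whole simplex and take
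\begin{multline}\label{eq:kappa}
\kappa(P)=\Big(\max_{\pi\in\Pi_0}\Big\{(1-\theta)\hD(\pi)-\Lambda\sum_{y\in A}(P\hW-\hq_\pi)_+(y)\\
-\Lambda'\sum_{y\in A}(\hq_\pi-P\hW)_+(y)\Big\}\Big)_+ .
\end{multline}
Thus $P$ borrows the correction of a probe from a small family, and pays for its distance from that probe.

\medskip\noindent\textbf{Continuous alphabets.}
Partition the input space into cubes of side $h\asymp(\log N/N)^{1/(2s+d_x)}$, and the output space into cubes of side $h_y\asymp\sqrt h$. Let $\cK$ be the orthogonal projection onto functions of $y$ that are polynomials of degree less than $s$ on each output cube, and let $\cK(y,y')$ be its kernel. Let $w_i(x)$ be the weights of least squares regression on polynomials of degree less than $s$, within the input cube containing $x$. Define
\[
\hf_x(y)=\sum_{i=1}^Nw_i(x)\,\cK(y,Y_i).
\]
If this is a well-defined channel, the estimate is its capacity, truncated to $[0,\log(1/\beta)]$. Otherwise the estimate is $0$.

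\section{Convergence Guarantees}
\label{sec:guarantees}

\noindent\textbf{Finite alphabets.} We begin with the plug-in estimator.

\begin{theorem}\label{thm:plugin}
Let $k\ge2$, $m\ge3$ and $n\ge\log k$. Then
\[
\sup_W\E|C(\hW)-C(W)|\lesssim\frac mn+\Phi .
\]
If moreover $k\ge m^{1+\gamma}$ for some $\gamma\in(0,1)$ and $n\ge m\log m$, then $R(k,m,n)\asymp_\gamma m/n+\Phi$. In this range the plug-in estimator is minimax optimal.
\end{theorem}

The next theorem is our main result.

\begin{theorem}\label{thm:main}
Let $m\ge3$, $2\le k\le\exp(m^{1/5})$ and $n\ge m/\log m$. Then
\[
\frac{m}{n\log m}+\Phi\ \lesssim\ R(k,m,n)\ \lesssim\ \frac{m}{n\log m}+\Psi+\Phi .
\]
For every $\gamma\in(0,1)$,
\[
R(k,m,n)\asymp_\gamma
\begin{cases}
\dfrac{m}{n\log m}+\Phi & \text{if } k\le m^{1-\gamma},\\[3mm]
\dfrac{m}{n\log m}+\Psi+\Phi & \text{if } k\ge m^{1+\gamma}.
\end{cases}
\]
\end{theorem}

The term $m/(n\log m)$ is the familiar cost of a large output alphabet. The term $\Phi$ is the cost of a maximum over $k$ noisy rows. The term $\Psi$ has no counterpart for entropy. It arises because many known rows can be mixed in exponentially many ways, and the capacity depends on how well the best mixture complements an unknown row. Solving $R\le\varepsilon$ for $n$ gives the sample complexity.

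\begin{corollary}\label{cor:samples}
Let $m$ be large and $2\le k\le\exp(m^{1/5})$. The total number of samples $kn$ that is necessary and sufficient for risk $\varepsilon$ is of order
\begin{align*}
&\frac{km}{\varepsilon\log m} &&\text{if } \frac{a_1(\log\log m)^2}{\log m}\le\varepsilon\le a_2,\\
&\frac{km}{\varepsilon\log m}+\frac{k\log^3k}{\varepsilon^2} &&\text{if } k\le m^{1-\gamma}\text{ and }\varepsilon\le a_2,\\
&\frac{km}{\varepsilon}+\frac{k\log k\,\log^2m}{\varepsilon^2} &&\text{if } k\ge m^{1+\gamma}\text{ and }\varepsilon\le\frac{a_2}{\log m}.
\end{align*}
The positive constants $a_1,a_2$ and the implied constants are absolute in the first line, and depend only on $\gamma$ in the other two.
\end{corollary}

\noindent\textbf{Continuous alphabets.} Mutual information can be estimated at rate $N^{-1/2}$ when the density is smooth enough \cite{KKPW15}. Capacity cannot. It has the rate of estimating the supremum of a regression function (see \cite{LNS99}), with no dependence on the output dimension in the following range.

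\begin{theorem}\label{thm:cont}
Let $d_x\ge1$ and $1\le d_y\le2s$, and let $\beta>0$ be small enough in terms of $s,d_x,d_y$. Then, with constants depending on these four parameters,
\[
\inf_{\hC}\ \sup_{\mathcal F(s,\beta)}\E|\hC-C|\asymp\Big(\frac{\log N}{N}\Big)^{s/(2s+d_x)} .
\]
\end{theorem}

The upper bounds for finite alphabets are proved in Appendix~\ref{app:upper}, the lower bounds in Appendix~\ref{app:lower}, and Theorem~\ref{thm:cont} in Appendix~\ref{app:cont}.

\section{Discussion}

We close with the limits of these results.

(a) For $k=m^{1+o(1)}$, which includes square channels, Corollary~\ref{cor:samples} settles the sample complexity at constant accuracy. At high accuracy our bounds on the risk differ by a factor of up to $\log m$, and we do not know which one is tight.

(b) The two corrected estimators search over exponentially large families. The simpler choice $\kappa=0$ makes \eqref{eq:estimator} a concave program. In the range of Theorem~\ref{thm:main}, with $L$ chosen as for many inputs, Lemma~\ref{lem:oracle} and \eqref{eq:Dstar} bound its error by a constant times
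\[
\Phi+\frac{m}{n\log m}+\frac mn\,e^{-C}.
\]
So it obtains the logarithmic saving for every channel with $C\ge\log\log m$, and the obstruction $\Psi$ comes from channels of small capacity. A polynomial-time estimator that is optimal for all channels remains to be found.

(c) We have not treated adaptive choices of the inputs. For continuous alphabets, we have not treated $d_y>2s$, vanishing densities, or the power constraint of \cite{GKOV16}. Theorem~\ref{thm:cont} limits every estimator, including nearest neighbor ones, but we do not show that a nearest neighbor estimator attains it.

\appendix
\section*{Appendix}

\section{Proof of the upper bounds in Theorems~\ref{thm:plugin} and~\ref{thm:main}}
\label{app:upper}

We use four elementary facts.
\begin{itemize}
\item[(F1)] If $\sigma>0$, $a\ge0$ and $\E e^{\sigma V_j}\le e^a$ for $j=1,\dots,r$, then Jensen's inequality gives $\E\max_j(V_j)_+\le(a+\log(1+r))/\sigma$.
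\item[(F2)] If $M$ is Poisson with mean $\lambda$, the Chernoff bound gives $\Pr(d(M,\lambda)\ge u)\le2e^{-u}$. Hence $\E e^{d(M,\lambda)/2}\le3$.
\item[(F3)] The mean of a nonnegative function of multinomial counts with $n$ trials is at most $e\sqrt n$ times its mean under independent Poisson counts with the same means. This is because the Poisson counts sum to $n$ with probability at least $1/(e\sqrt n)$.
\item[(F4)] $\E|\hC-C|=2\E(\hC-C)_++(C-\E\hC)$.
\end{itemize}

The first lemma controls the linear term in \eqref{eq:identity}. The natural reference $Q^*$ can have extremely small entries, so we use a R\'enyi center instead.

\begin{lemma}\label{lem:ref}
If $n\ge\log k$, there is a nonrandom distribution $Q$, depending on $W$, such that
\[
\min_yQ(y)\ge\frac1{(n+1)m}\qquad\text{and}\qquad\E\big(\max_xZ_x(Q)-C\big)_+\lesssim\Phi .
\]
\end{lemma}

From now on $Q$ denotes this distribution. The second lemma controls the probes.

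\begin{lemma}\label{lem:probe}
Let $\Pi$ be a finite nonrandom family of probes, and put
\[
\Delta=\frac{m}{nL}+\frac{40^L\log(2n|\Pi|)}{n}.
\]
Then
\begin{gather}
\E\max_{\pi\in\Pi}|\hD(\pi)-D(\pi)|\lesssim\Delta,\label{eq:probe1}\\
\E\max_{\pi\in\Pi}\Big(\hD(\pi)-\sum_{y\in A}d(\hq_\pi(y),Q(y))\Big)_+\lesssim\Delta.\label{eq:probe2}
\end{gather}
\end{lemma}

Together they give a bound for every estimator of the form \eqref{eq:estimator}.

\begin{lemma}\label{lem:oracle}
Let $n\ge\log k$, let $\Pi$ contain the row probes, and fix a nonrandom $P_0\in\cP$. Then
\begin{align*}
\E|\hC-C|\lesssim{}&\Phi+\Delta+\E\max_{P\in\cP}\big(\kappa(P)-D(P\hW\|Q)\big)_+\\
&+\big(C-I(P_0,W)\big)+\big(\E[D(P_0\hW\|P_0W)-\kappa(P_0)]\big)_+ .
\end{align*}
\end{lemma}

\begin{proof}
Truncation only reduces the error, so we ignore it. Let $U=\max_x|\hD_x-D(\hW_x\|W_x)|$. By \eqref{eq:probe1}, $\E U\lesssim\Delta$. The identity \eqref{eq:identity} gives
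\[
\hC\le\max_xZ_x(Q)+U+\max_{P\in\cP}\big(\kappa(P)-D(P\hW\|Q)\big).
\]
The same identity at $P_0$, with reference $P_0W$, gives
\[
\E\hC\ge I(P_0,W)-\E U-\E[D(P_0\hW\|P_0W)-\kappa(P_0)].
\]
Now apply (F4) and Lemma~\ref{lem:ref}.
\end{proof}

\subsection{The plug-in estimator}

By \eqref{eq:identity}, $C(\hW)\le\max_xZ_x(Q)+\max_xD(\hW_x\|W_x)$. By (F2) and (F3), $\E e^{nD(\hW_x\|W_x)/2}\le e\sqrt n\,3^m$. So (F1) gives
\[
\E\max_xD(\hW_x\|W_x)\lesssim\frac{m+\log k+\log n}{n}\lesssim\frac mn+\Phi .
\]
Mutual information is convex in the channel, so $\E C(\hW)\ge\E I(P^*,\hW)\ge C$. The upper bound in Theorem~\ref{thm:plugin} now follows from (F4) and Lemma~\ref{lem:ref}.

This also proves the general upper bound of Theorem~\ref{thm:main} when $t\le1$. When $m$ is bounded we have $m/n\lesssim\Phi$, so all the upper bounds follow. In the next two subsections we may therefore assume that $m$ is large.

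\subsection{The case of few inputs}

Let $k\le m^{1-\gamma}$. If $n\ge m^2$, then $m/n\lesssim\Phi$ and the plug-in estimator suffices. Otherwise take $\Pi=\cP$. Then
\[
\log(2n|\Pi|)\lesssim k\log m,\qquad 40^L\lesssim m^{\gamma/2},\qquad L\asymp_\gamma\log m,
\]
and hence $\Delta\lesssim_\gamma m/(n\log m)$. In Lemma~\ref{lem:oracle}, the two terms involving $\kappa$ are $O(\Delta)$, by \eqref{eq:probe2} and \eqref{eq:probe1} respectively.

It remains to choose $P_0$, for which we use Maurey's empirical method \cite{Pis81}. Let $P'$ be the empirical distribution of $nm$ draws from $P^*$. It is supported on the support of $P^*$, so $C-I(P',W)=D(P'W\|Q^*)$. The expectation of this divergence is at most
\[
\sum_y\frac{\sum_xP^*(x)W(y|x)^2}{nm\,Q^*(y)}\le\frac1n .
\]
So some $P_0\in\cP$ has $C-I(P_0,W)\le1/n$. The risk is therefore $O_\gamma(m/(n\log m)+\Phi)$.

\subsection{The case of many inputs}

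Let $k\le\exp(m^{1/5})$, $n\gtrsim m/\log m$ and $t>1$. By the Chernoff bound, the set $F$ satisfies
\begin{equation}\label{eq:tags}
W(y|x)\le2\tau\ \text{ on }F,\qquad W(y|x)\ge\tau/2\ \text{ off }F,
\end{equation}
except with probability $km\,e^{-\Omega(n\tau)}=O(1/m)$. Because the estimate is truncated, the exceptional event costs only $O(\log m/m)$. We condition on the first half of the data and assume \eqref{eq:tags}.

Let $\Pi$ consist of $\Pi_0$ and the row probes. Then
\[
\log(2n|\Pi|)\lesssim T\log k+m^{7/8}\log m\lesssim m^{7/8}\log m .
\]
Since $40^L\lesssim m^{1/16}$ and $L\asymp\log m$, we get $\Delta\lesssim m/(n\log m)$. We apply Lemma~\ref{lem:oracle} with $P_0=P^*$, and bound the two terms involving $\kappa$ in turn.

\medskip\noindent\textbf{The correction is never too large.}
For $u\in[0,1]$, $v\ge0$ and $q\in[e^{-\Lambda'},1]$, we claim that
\begin{equation}\label{eq:transfer}
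(1-\theta)\,d(u,q)\le d(v,q)+\Lambda(v-u)_++\Lambda'(u-v)_+ .
\end{equation}
Let $\phi=\log(\theta+(1-\theta)u/q)$, which lies in $[-\Lambda,\Lambda']$. Concavity of the logarithm gives $u\phi\ge(1-\theta)u\log(u/q)$. By Fenchel's inequality,
\begin{align*}
d(v,q)\ge v\phi-q(e^\phi-1)&=(v-u)\phi+u\phi-(1-\theta)(u-q)\\
&\ge(v-u)\phi+(1-\theta)\,d(u,q),
\end{align*}
which proves the claim.

Apply \eqref{eq:transfer} with $u=\hq_\pi(y)$, $v=P\hW(y)$ and $q=Q(y)$, and sum over $y\in A$. Comparing with \eqref{eq:kappa} and using \eqref{eq:probe2}, we obtain
\[
\E\max_P\big(\kappa(P)-D(P\hW\|Q)\big)_+\lesssim\Delta .
\]

\noindent\textbf{The correction is large enough at $P^*$.}
Write $D^*=D(P^*\hW\|Q^*)$. If $P^*(x)>0$, then $C=D(W_x\|Q^*)\le-\log P^*(x)$, because $Q^*\ge P^*(x)W_x$. Hence $P^*(x)\le e^{-C}$ for all $x$, and
\begin{equation}\label{eq:Dstar}
\E D^*\le\sum_y\frac{\mathrm{Var}(P^*\hW(y))}{Q^*(y)}\le\frac mn\,e^{-C},
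\end{equation}
where each output contributes at most $e^{-C}/n$. If $C\ge\Lambda$, then $\E D^*\le1/\log m$, and the bound $\kappa\ge0$ suffices.

Suppose then that $C<\Lambda$. Let $A=\{y:Q^*(y)\le m^{-7/8}\}$, which omits at most $m^{7/8}$ outputs. Let $P'$ be the empirical distribution of $T$ draws from $P^*$, independent of the data. Put $\pi=(P',F,A)\in\Pi_0$. The expectations below include the randomness of $P'$. We need three estimates.

First, each row has at most $2/\tau$ entries off $F$, by \eqref{eq:tags}, and each entry has $\E\,d(\hW(y|x),W(y|x))\le1/n$. Subadditivity of $d$ gives
\[
\E D^*\le\E\sum_{y\in A}d\big(P^*\hW^F(y),P^*W^F(y)\big)+\frac{m^{7/8}+2/\tau}{n}.
\]
Since $\E P'=P^*$ and $d$ is jointly convex, the first term on the right is at most $\E D(\pi)$. With \eqref{eq:probe1}, this yields
\begin{equation}\label{eq:step1}
\E\hD(\pi)\ge\E D^*-O\Big(\frac{m}{n\log m}\Big).
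\end{equation}

Second, on $F$ we have $\E\hW(y|x)^2\le(2\tau+1/n)W(y|x)\le3\tau W(y|x)$. Bounding each coordinate by its standard deviation, and then using Cauchy--Schwarz, gives
\begin{equation}\label{eq:step2}
\E\|(P^*-P')\hW^F\|_1\le\sum_y\sqrt{\frac{3\tau Q^*(y)}{T}}\le\sqrt{\frac{3\tau m}{T}}\le2m^{-1/24}.
\end{equation}

Third, let $\mu=\sum_{y\in A}P^*W^{F^c}(y)$. Under the law $P^*(x)W(y|x)$, the information density $\imath=\log(W(y|x)/Q^*(y))$ satisfies $\E\imath=C$ and $\E e^{-\imath}\le1$. So $\E\imath_+\le C+1$. If $(x,y)\notin F$ and $y\in A$, then $\imath\ge\log(m^{1/8}/2)$. Markov's inequality gives
\begin{equation}\label{eq:step3}
\mu\le\frac{C+1}{\log(m^{1/8}/2)}\lesssim\frac{\Lambda}{\log m}.
\end{equation}

Now $P^*\hW-\hq_\pi=(P^*-P')\hW^F+P^*\hW^{F^c}$, and the last term is nonnegative. So \eqref{eq:kappa} and \eqref{eq:step2} give
\[
\E\kappa(P^*)\ge(1-\theta)\E\hD(\pi)-\Lambda\mu-2(\Lambda+\Lambda')m^{-1/24}.
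\]
By \eqref{eq:Dstar}, $\theta\,\E D^*\le1/\log m$. Also $\Lambda+\Lambda'\lesssim\log m$. Combining these with \eqref{eq:step1} and \eqref{eq:step3},
\[
\E[D^*-\kappa(P^*)]\lesssim\frac{m}{n\log m}+\frac{\Lambda^2}{\log m}.
\]
The last term is $\Psi$. Lemma~\ref{lem:oracle} now completes the proof of the upper bounds.

\subsection{Proof of Lemma~\ref{lem:g}}

Let $g_0(j)=j\psi(j+1)-1$, where $\psi$ is the digamma function. Then $|g_0(j)-j\log j|\le1$, and the second forward difference of $g_0$ at $j$ is $1/(j+1)$. Hence the second derivative of $\E g_0(M)$ in $\lambda$ is $\E[1/(M+1)]=(1-e^{-\lambda})/\lambda$. We claim that
\[
\lambda\log\lambda=\E g_0(M)+\int_1^\infty e^{-r\lambda}r^{-2}\,dr .
\]
Both sides have second derivative $1/\lambda$, and both vanish at $0$. Their difference is bounded, since $\E[M\log M]-\lambda\log\lambda=\E\,d(M,\lambda)$ is bounded by (F2). A bounded linear function that vanishes at $0$ is zero, which proves the claim.

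The integral equals $G(e^{-\lambda/L})$, where $G(u)=\int_1^\infty u^{Lr}r^{-2}\,dr$ is continuous on $[0,1]$ and bounded by $1$. For $0<u<1$,
\[
0\le G''(u)\le L^2\int_1^\infty u^{Lr-2}\,dr=\frac{Lu^{L-2}}{\log(1/u)}\le\frac{L}{u(1-u)} .
\]
The weighted Jackson inequality \cite[Chapter 7]{DT87} states that a function $G$ continuous on $[0,1]$ and twice continuously differentiable on $(0,1)$ is uniformly within $O(L^{-2}\sup_u|u(1-u)G''(u)|)$ of a polynomial of degree at most $L$. So some polynomial $\sum_{i=0}^La_iu^i$ is within $O(1/L)$ of $G$.

This polynomial is $O(1)$ on $[0,1]$. By Bernstein's growth inequality it is $O((3+\sqrt8)^L)$ on the unit circle, so $\sum_i|a_i|\lesssim(L+1)(3+\sqrt8)^L\lesssim6^L$. Since $\E(1-i/L)^M=e^{-i\lambda/L}$, with the convention $0^0=1$, the function
\[
g(j)=g_0(j)+\sum_{i=0}^La_i(1-i/L)^j
\]
has both required properties.

\subsection{Proof of Lemma~\ref{lem:ref}}

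Let $\rho>0$, and let $D_{1+\rho}$ be the R\'enyi divergence of order $1+\rho$. By \cite{Csi95},
\[
C_{1+\rho}:=\min_{Q'}\max_xD_{1+\rho}(W_x\|Q')=\max_P\min_{Q'}D_{1+\rho}\big(P(x)W(y|x)\,\big\|\,P(x)Q'(y)\big).
\]
Taking $Q'=PW$ on the right shows that $C_{1+\rho}\le\max_P\rho^{-1}\log\E e^{\rho\imath}$, where $\imath$ is the information density under $P$.

For every $P$ we have $\E e^{\imath}\le\sum_y\max_xW(y|x)\le k\wedge m$ and $\E e^{-\imath}\le1$. Put $\ell=1+\log(1+k\wedge m)$. Jensen's inequality gives $\E e^{|\imath|/\ell}\le e$. For $\rho\le1/(2\ell)$ it follows that $\E[\imath^2e^{\rho|\imath|}]\le6\ell^2$, and Taylor's formula gives
\[
C_{1+\rho}\le C+3\rho\ell^2 .
\]
Let $Q_0$ attain the first minimum above, and put $Q(y)=(nQ_0(y)+1/m)/(n+1)$. Then $Z_x(Q)\le Z_x(Q_0)+1/n$, and
\[
\E e^{\rho nZ_x(Q_0)}=e^{\rho nD_{1+\rho}(W_x\|Q_0)}\le e^{\rho nC_{1+\rho}}.
\]
By (F1),
\[
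\E\big(\max_xZ_x(Q)-C\big)_+\le3\rho\ell^2+\frac1n+\frac{\log(1+k)}{\rho n}.
\]
The choice $\rho=(2\ell)^{-1}\sqrt{(\log k)/n}$ makes the right side $O(\Phi)$.

\subsection{Proof of Lemma~\ref{lem:probe}}

Fix a probe and write $q=q_\pi$, $\hq=\hq_\pi$ and $\lambda_y=nq(y)$. The pairs $(x_i,Y_{x_i,i})$ are i.i.d.\ with law $P(x)W(y|x)$. So the $M_y$ are multinomial counts with means $\lambda_y$, and $\E[M_y\mid\text{data}]=n\hq(y)$. Put
\[
V_y=g(M_y)-M_y\log\lambda_y-M_y+\lambda_y,
\]
with $0\log0=0$. The definition \eqref{eq:Dhat} gives
\begin{equation}\label{eq:RB}
n\big(D(\pi)-\hD(\pi)\big)=\E\Big[\sum_{y\in A}V_y\,\Big|\,\text{data}\Big].
\end{equation}

Suppose for the moment that $M_y$ is Poisson with mean $\lambda_y$. By Lemma~\ref{lem:g}, $|\E V_y|\lesssim1/L$ and $|V_y|\le d(M_y,\lambda_y)+H$, for some $H\ge1$ with $H\asymp6^L$. Take $\sigma=1/(4LH^2)$. By (F2), $\E[V_y^2e^{\sigma|V_y|}]\lesssim H^2$. Hence
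\[
\E e^{\pm\sigma V_y}\le1+O(\sigma/L+\sigma^2H^2)\le e^{O(\sigma/L)} .
\]
Returning to the multinomial counts, \eqref{eq:RB}, Jensen's inequality and (F3) give
\[
\E e^{\pm\sigma n(D(\pi)-\hD(\pi))}\le e\sqrt n\,e^{O(\sigma m/L)} .
\]
Since $1/\sigma\lesssim40^L$, (F1) proves \eqref{eq:probe1}.

For \eqref{eq:probe2}, let
\[
S_\pi=D(\pi)-\sum_{y\in A}d(\hq(y),Q(y))=\sum_{y\in A}\hq(y)\log\frac{Q(y)}{q(y)}+q(A)-Q(A).
\]
Replacing $n\hq(y)$ by $M_y$ can only increase $\E e^{nS_\pi}$, by Jensen's inequality. Therefore
\[
\E e^{nS_\pi}\le\big(1-q(A)+Q(A)\big)^ne^{n(q(A)-Q(A))}\le1 .
\]
By (F1), $\E\max_\pi(S_\pi)_+\le\log(1+|\Pi|)/n$. Adding \eqref{eq:probe1} proves \eqref{eq:probe2}.

\section{Proof of the lower bounds in Theorems~\ref{thm:plugin} and~\ref{thm:main}}
\label{app:lower}

We use Le Cam's method in the following form. Suppose that two priors on channels induce data laws within total variation distance $1/3$. Suppose also that every capacity under one prior exceeds every capacity under the other by at least $\delta_0$. Then $R\ge\delta_0/6$. If a construction needs fewer than $k$ inputs, the others are copies of a row that is fixed under both priors.

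The lower bounds follow from the three lemmas below. It is enough to prove the last two for large $m$. For bounded $m$, both $m/(n\log m)$ and $\Psi$ are $O(\Phi)$.

\begin{lemma}\label{lem:lowmax}
If $k\ge2$, $m\ge3$ and $n\ge\log k$, then $R\gtrsim\Phi$.
\end{lemma}

\begin{lemma}\label{lem:lowent}
If $k\ge2$, $m$ is large and $n\ge m/\log m$, then $R\gtrsim m/(n\log m)$.
\end{lemma}

\begin{lemma}\label{lem:lowcode}
If $k\ge m^{1+\gamma}$, $m$ is large in terms of $\gamma$, and $n\ge m/\log m$, then $R\gtrsim_\gamma\Psi$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:lowmax}}

Let $K=\max\{2,\min(\lfloor k^{1/3}\rfloor,m-1)\}$ and $G=\lfloor k/K\rfloor$. Form $K$ groups of $G$ inputs. Under the first prior, an input in group $i$ outputs $i$ with probability $1/2$, and a common erasure symbol otherwise. The capacity is $\frac12\log K$.

Under the second prior, one uniformly chosen input in each group has success probability $1/2+\delta$ instead. Using only those inputs shows that the capacity is at least $(\frac12+\delta)\log K$. The $\chi^2$-divergence of the second data law from the first satisfies
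\[
1+\chi^2=\Big(1+\frac{(1+4\delta^2)^n-1}{G}\Big)^K\le\exp\Big(\frac KG\big(e^{4n\delta^2}-1\big)\Big).
\]
Choose $4n\delta^2=\log(1+G/(4K))$. This is at most $\log k\le n$, so $\delta\le1/2$. Then $\chi^2\le e^{1/4}-1$, and the total variation distance is below $1/3$. Finally $G/K\gtrsim k^{1/3}$ and $\log K\gtrsim\log(k\wedge m)$, so $\delta\log K\gtrsim\Phi$.

\subsection{Proof of Lemma~\ref{lem:lowent}}

We use the following theorem of Valiant and Valiant \cite{VV11} (see also \cite{Can20}). Let $U$ be uniform on $r$ symbols, and let $\eta>0$ be a sufficiently small constant. Then distinguishing $\mathrm{TV}(p,U)\le\eta$ from $\mathrm{TV}(p,U)\ge1/2-\eta$, with success probability $2/3$, requires $\Omega(r/\log r)$ samples from $p$. We fix such an $\eta\le0.05$ and take $r=m-1$.

Consider the channel with the two rows $p$ and $U$. It is a degraded version of a binary erasure channel with success probability $\mathrm{TV}(p,U)$, so its capacity is at most $\mathrm{TV}(p,U)\log2$. By Pinsker's inequality at the uniform input, its capacity is at least $\mathrm{TV}(p,U)^2/2$. The capacity is therefore below $0.04$ in the first case and above $0.1$ in the second.

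Now erase the output with probability $1-\alpha$, where $\alpha=am/(n\log m)$ and $a$ is a small constant. This multiplies the capacity by $\alpha$. With probability at least $0.9$, simulating the data requires at most $10n\alpha$ samples from $p$. If $R<0.003\alpha$, then by Markov's inequality some estimator, thresholded at $0.07\alpha$, errs with probability at most $0.1$. This gives a test with success probability $0.8$ that uses $10am/\log m$ samples, which is impossible for small $a$.

\subsection{Proof of Lemma~\ref{lem:lowcode}}

We hide the answer in two cosets of a code with large dual distance. This device is familiar from secret sharing \cite{Mas93} and property testing \cite{BHR05}. The task is to make the capacity sensitive to the coset. In this proof, constants may depend on $\gamma$.

\medskip\noindent\textbf{The code.}
Let $B=2\lfloor\gamma\log_2m\rfloor$. A Hamming ball of radius $B/10$ in $\{0,1\}^B$ has at most $2^{0.47B}$ points. By the Gilbert--Varshamov bound, there is a linear code $\cC$ of dimension $B/2$ whose dual has minimum distance greater than $B/10$. By counting, some word $c_0$ is at distance greater than $B/10$ from $\cC$. We have $|\cC|\le m^\gamma$. For a uniform word from either $\cC$ or $c_0+\cC$, any set of at most $B/10$ coordinates is uniformly distributed.

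\medskip\noindent\textbf{The channel.}
The parameters are an integer $J$ with $1\le J\le\log m$ and probabilities $\mu,\nu$. Put $r=\lfloor m/(4JB)\rfloor$ and $K=Jr$. There are $K$ \emph{blocks} $(j,b)\in[J]\times[r]$, and each holds an unknown word $\xi_{j,b}\in\{0,1\}^B$.

The outputs are the \emph{cells} $(j,b,i,\sigma)$ with $i\in[B]$ and $\sigma\in\{0,1\}$, together with $J$ private symbols and one erasure symbol. There are two kinds of input.
\begin{itemize}
\item \emph{Hub} $j\in[J]$ outputs $(j,b,i,\xi_{j,b}(i))$ with probability $\nu$, where $(b,i)$ is uniform. Otherwise it outputs its private symbol.
\item \emph{Satellite} $(j,b,c)$, for $c\in\cC$, outputs $(j,b,i,1-c(i))$ with probability $\mu$, where $i$ is uniform. Otherwise it outputs the erasure symbol.
\end{itemize}
This uses $2KB+J+1\le m$ outputs and $J+K|\cC|\le m^{1+\gamma}$ inputs. Only the hubs depend on $\xi$. Under the first prior the words $\xi_{j,b}$ are independent and uniform on $\cC$. Under the second they are independent and uniform on $c_0+\cC$.

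\medskip\noindent\textbf{The data laws are close.}
Set $\nu=\eta Br/n$, for a constant $\eta\in(0,1)$. The positions $(j,b,i)$ hit by the hubs' samples do not depend on $\xi$. If every block is hit at most $B/10$ times, the revealed bits have the same law under both priors.

The number of hits in a block is binomial with mean $\eta B$. So, for $\eta<1/(10e)$, the total variation distance is at most $K(10e\eta)^{B/10}$. Since $B\ge\gamma\log_2m$, we can fix $\eta$, depending only on $\gamma$, to make this at most $1/3$.

\medskip\noindent\textbf{Capacity under the first prior.}
Use the hubs and the $K$ satellites $(j,b,\xi_{j,b})$. Their supports are disjoint, except that the satellites share the erasure symbol. They form the sum of a noiseless channel of capacity $\log J$ and an erasure channel of capacity $\mu\log K$. Hence
\[
C\ge\log(J+K^\mu).
\]

\noindent\textbf{Capacity under the second prior.}
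We will choose the parameters so that
\[
\Gamma:=\log\frac{J\nu}{\mu K^\mu}>0\qquad\text{and}\qquad K^\mu\ge J .
\]
Put $z=K^\mu e^{-\mu\Gamma/10}$, and define a measure $\widetilde Q$ on the outputs as follows. On the support of each hub, it agrees with that hub's row. Each of the other $KB$ cells gets mass $z\mu/(KB)$, and the erasure symbol gets mass $z(1-\mu)$. The total mass is $J+z$.

The sum $\sum_yW(y|x)\log(W(y|x)/\widetilde Q(y))$ vanishes when $x$ is a hub. Let $x=(j,b,c)$ be a satellite. The fraction $\delta$ of its cells that lie in the support of hub $j$ is the relative distance between $c$ and $\xi_{j,b}$, so $\delta>1/10$. For this input the sum equals
\[
-\log z+\mu\log K-\mu\delta\log\frac{J\nu}{z\mu}\ \le\ \frac{\mu\Gamma}{10}-\mu\delta\Gamma\ \le\ 0,
\]
where we used $z\le K^\mu$. Normalizing $\widetilde Q$ shows that $C\le\log(J+z)$.

The capacities under the two priors thus differ by at least
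\begin{equation}\label{eq:gap}
\log\frac{J+K^\mu}{J+z}\ge\frac{K^\mu-z}{J+K^\mu}\ge\frac{1-e^{-\mu\Gamma/10}}2\gtrsim\min(1,\mu\Gamma).
\end{equation}

\noindent\textbf{Choice of parameters.}
For large $m$ we have $\log K\ge\frac12\log m$ and
\[
\frac{\eta t}{8J\log m}\le\nu\le\frac{\eta t}{4J\log m}.
\]
The hypothesis on $n$ gives $t\le\log^2m$. Let $t_0$ be a large constant, and consider three cases.
\begin{itemize}
\item If $t\le1$, take $J=1$ and $\mu=\nu/e^2$. Then $1\le K^\mu\le e$, so $\Gamma\ge1$. By \eqref{eq:gap}, $R\gtrsim\mu\asymp m/n$.
\item If $t\ge t_0$, take $J=\lfloor\sqrt t\rfloor$ and $\mu=\log J/\log K$. Then $\mu,\nu\le1$ and $K^\mu=J$. Moreover
\[
\Gamma=\log\frac\nu\mu\ge\log\frac{\eta\sqrt t}{16\log J}\ge\frac14\log t
\]
once $t_0$ is large enough. Since $\log^2t\lesssim\log m$, \eqref{eq:gap} gives $R\gtrsim\log^2t/\log m$.
\item If $1<t<t_0$, monotonicity in $n$ and the first case give $R\gtrsim1/\log m$.
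\end{itemize}
In each case $R\gtrsim\Psi$.

\section{Proof of Theorem~\ref{thm:cont}}
\label{app:cont}

Constants in this section depend on $s,d_x,d_y,\beta$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2([0,1]^{d_y})$.

A capacity-achieving $P^*$ exists by compactness. Its output density $Q^*$ is a mixture of the $f_x$, so it obeys the same lower bound and H\"older bound. Hence the functions $\ell_x=\log(f_x/Q^*)$ have uniformly bounded H\"older norms of order $s$ in $y$.

For any other channel $f'$ we have
\begin{equation}\label{eq:sandwich}
\int\langle f'_x,\ell_x\rangle\,dP^*(x)\le C(f')\le\sup_x\big\{\langle f'_x,\ell_x\rangle+D(f'_x\|f_x)\big\}.
\end{equation}
The right side is $\sup_xD(f'_x\|Q^*)$. The left inequality holds because $I(P^*,f')$ exceeds the left side by $\int D(f'_x\|f_x)\,dP^*-D(P^*f'\|P^*f)$, which is nonnegative by convexity. Recall also that $\langle f_x,\ell_x\rangle\le C$, with equality $P^*$-almost surely.

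\subsection{The upper bound}

The quantity $Nh^{d_x}\asymp h^{-2s}\log N$ grows as a power of $N$. So Bernstein's inequality shows that, with probability $1-O(1/N)$, every input cube contains $\asymp Nh^{d_x}$ sample points, and its rescaled empirical Gram matrix has eigenvalues bounded away from $0$ and $\infty$. Condition on such a design. The weights $w_i(x)$ then reproduce polynomials of degree less than $s$, vanish unless $X_i$ lies in the cube of $x$, and are $O(1/(Nh^{d_x}))$. In particular $\int\hf_x(y)\,dy=1$.

We use two uniform bounds, each holding with probability $1-O(1/N)$. Both follow from a pointwise tail bound and a union bound over a grid of size polynomial in $N$. The grid suffices because, within each cube, the functions involved are H\"older continuous with constants polynomial in $N$.

First, $\hf_x(y)$ has bias $O(h^s+h_y^s)$. Its variance and its individual summands are $O(1/(Nh^{d_x}h_y^{d_y}))$. Since $d_y\le2s$, we have $\log N/(Nh^{d_x}h_y^{d_y})\lesssim h^s$. Bernstein's inequality gives $\sup|\hf-f|\lesssim h^{s/2}$. For large $N$, the estimate $\hf$ is therefore a channel, and
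\[
\sup_xD(\hf_x\|f_x)\le\beta^{-1}\sup|\hf-f|^2\lesssim h^s .
\]

Second, $\langle\hf_x,\ell_x\rangle=\sum_iw_i(x)(\cK\ell_x)(Y_i)$, and the functions $\cK\ell_x$ are uniformly bounded. By polynomial reproduction, the conditional mean of this sum is $\langle f_x,\cK\ell_x\rangle+O(h^s)$. Since $\cK$ is an orthogonal projection,
\[
\langle f_x,\ell_x\rangle-\langle f_x,\cK\ell_x\rangle=\langle f_x-\cK f_x,\ \ell_x-\cK\ell_x\rangle=O(h_y^{2s})=O(h^s).
\]
Hoeffding's inequality bounds the deviation from the mean by $O(\sqrt{\log N/(Nh^{d_x})})=O(h^s)$. Hence $\sup_x|\langle\hf_x-f_x,\ell_x\rangle|\lesssim h^s$.

Now \eqref{eq:sandwich} gives $|C(\hf)-C|\lesssim h^s$. The exceptional events cost $O(1/N)$, because both $C$ and the estimate lie in $[0,\log(1/\beta)]$.

\subsection{The lower bound}

Let $X$ be uniform, and put $\zeta(y)=y_1-1/2$. Take $f(y|x)=1+a(x)\zeta(y)$, where $a$ is a smooth function with values in $[-1,1]$ that equals $1$ on some cube and $-1$ at some point. Every row is a mixture of the two rows $1\pm\zeta$. By symmetry, we may take $P^*$ uniform on any two inputs with these rows, and $Q^*=1$.

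Place $K\asymp h^{-d_x}$ disjoint smooth bumps, of width $h$ and height $h^s$, inside the cube where $a=1$. Let $f^{(j)}$ be the channel obtained by adding the $j$th bump to $a$. For small $\beta$ and $h$, all these channels lie in $\mathcal F(s,\beta)$. Apply the left inequality of \eqref{eq:sandwich}, with one atom of $P^*$ at the top of the bump. This gives
\[
C(f^{(j)})\ge C(f)+\frac{h^s}{2}\int\zeta\log(1+\zeta)\,dy,
\]
and the integral is a positive constant.

Because the bumps are disjoint, the uniform mixture of the data laws of the $f^{(j)}$ has $\chi^2$-divergence at most $K^{-1}\exp(O(Nh^{2s+d_x}))$ from the data law of $f$. This tends to zero when $h$ is a small enough constant times $(\log N/N)^{1/(2s+d_x)}$. Le Cam's method then gives risk $\gtrsim h^s$.

\end{document}
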